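\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Vect}{\mathsf{Vec}}
\newcommand{\N}{\mathbb N}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Refu}{\operatorname{Ref}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lcp}{\operatorname{lcp}}
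\newcommand{\rs}{{\upharpoonright}}

\title{On Corecursive Algebras for Arbitrary Set Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every set functor $H$ we characterize the corecursive algebras by two
conditions on the algebra itself: a coinduction principle for binary relations,
and the absence of self-supporting sets of ordinal weights. This is a
counterpart of Taylor's General Recursion Theorem, whose literal dual is known
to fail. Equivalently, the transfinite iteration of $H$ on the algebra merges
with the terminal-coalgebra chain. In this form the result dualizes, and it
also holds for nominal sets and vector spaces. No terminal coalgebra needs to
exist. For countable algebras of a countable signature we prove that
corecursiveness is the well-foundedness of an explicit countable tree, and that
corecursion into such algebras defines precisely the Borel functions. Without
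countability no criterion of this kind exists.
\end{abstract}

\section{Introduction}

A recursive specification defines a function only if it has exactly one
solution. For an endofunctor $H$, a specification consists of a coalgebra
$e\colon X\to HX$ and an algebra $a\colon HA\to A$, and a solution is a morphism
$s$ with $s=a\cdot Hs\cdot e$. Unique solvability may be guaranteed by either
half. The coalgebras that guarantee it, the \emph{recursive} ones, are well
understood. By Taylor's General Recursion Theorem~\cite{taylor}, which builds on
work of Osius~\cite{osius}, for set functors preserving inverse images they are
the well-founded coalgebras; see also~\cite{amm}. Well-foundedness is a
condition on the subsets of $X$, and no algebra occurs in it.

The algebras that guarantee unique solvability are the \emph{corecursive}
algebras of Capretta, Uustalu and Vene~\cite{cuv}. If parameters are allowed in
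the equations, one obtains Milius' \emph{completely iterative algebras}, or
\emph{cias}~\cite{milius}. Capretta et al.\ dualized well-foundedness to
\emph{antifoundedness} and found that it is not equivalent to corecursiveness.
Later work described free corecursive algebras~\cite{ahm} and applied
corecursive algebras in modal logic~\cite{levy} and analysis~\cite{nm}.
Ad\'amek and Milius~\cite{am} compared the two notions: among finitary set
functors, corecursive algebras and cias coincide only for $W\times(-)+Y$. But
which algebras are corecursive? The only general answer we know of is another
universal property: the relatively terminal coalgebra of $A$, if it exists, has
to be terminal~\cite[Corollary~2.12]{smk}.

We answer the question for all set functors. We begin by showing that the
duality between recursion and corecursion can be restored. An algebra $A$ is
corecursive iff the canonical morphism
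\[
  H^iA\longrightarrow H^i1
\]
between transfinite iterates is invertible for some ordinal $i$, and a coalgebra
$X$ is recursive iff some $H^i0\to H^iX$ is invertible
(Corollary~\ref{cor:chain}). Both statements are instances of one theorem, which
puts no condition on $H$ and also applies to nominal sets and vector spaces
(Theorem~\ref{thm:chain}). For a fixed point $A\cong HA$ it gives the theorem of
Ad\'amek and Koubek~\cite{ak} that a terminal coalgebra of a set functor is
always reached by iteration.

Our main result is a General Corecursion Theorem (Theorem~\ref{thm:main}). It
characterizes corecursiveness by two greatest-fixed-point conditions in which no
coalgebra occurs. One concerns relations on $A$, the other ordinal-valued
functions on $A$. It follows that all solutions in a corecursive algebra are
obtained by an approximation whose length depends on the algebra alone. For
infinite $A$ it suffices to test coalgebras with at most $2^{|A|}$ elements,
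however large $H$ is. Moreover, $A$ is corecursive iff its largest subalgebra
with surjective structure is a cia. So the difference studied in~\cite{am} is
caused only by elements that no parameter-free equation can reach.

Lastly, we consider countable algebras of a countable signature. There the two
conditions merge into one: $A$ is corecursive iff a countable tree built from
its operation tables is well-founded (Theorem~\ref{thm:wf}). Corecursiveness is
$\Pi^1_1$-complete, although existence of solutions alone is $\Pi^1_2$-hard
(Theorem~\ref{thm:complexity}). The functions definable by corecursion into
countable algebras are the Borel functions, and in the computable case the
hyperarithmetic ones (Theorem~\ref{thm:borel}). No description by
well-foundedness extends to all uncountable algebras
(Proposition~\ref{prop:sigma1}).

\section{Preliminaries}

We work in ZFC and fix an endofunctor $H$ of a complete category $\C$. We do not
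assume that $H$ is accessible or has a terminal coalgebra.

\begin{definition}[\cite{cuv,milius}]
A \emph{solution} of a coalgebra $e\colon X\to HX$ in an algebra
$a\colon HA\to A$ is a morphism $s\colon X\to A$ with $s=a\cdot Hs\cdot e$. The
set of solutions is denoted by $\Sol(e,A)$. The algebra is \emph{corecursive} if
every $e$ has exactly one solution, denoted by $e^\dagger$. It is a \emph{cia}
if $[a,\mathrm{id}]\colon HA+A\to A$ is corecursive for $H(-)+A$. A coalgebra is
\emph{recursive} if it has exactly one solution in every algebra.
\end{definition}

Solutions can be precomposed with coalgebra morphisms and postcomposed with
algebra morphisms.

\begin{definition}
An algebra morphism $h\colon A\to B$ is a \emph{solution equivalence} if it
induces a bijection $\Sol(e,A)\to\Sol(e,B)$ for every coalgebra $e$.
\end{definition}

Thus $A$ is corecursive iff $A\to1$ is a solution equivalence.

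\begin{notation}[cf.~\cite{at12}]
An algebra $(A,a)$ generates a chain of objects $A_i=H^iA$, indexed by all
ordinals, with connecting morphisms $a_{j,i}\colon A_j\to A_i$ for $j\ge i$:
\[
  A_0=A,\qquad A_{i+1}=HA_i,\qquad a_{1,0}=a,\qquad a_{j+1,i+1}=Ha_{j,i},
\]
and $(a_{j,i})_{i<j}$ is a limit cone for every limit ordinal $j$. We regard
$A_i$ as an algebra with structure $a_{i+1,i}$. The connecting morphisms are
algebra morphisms, because
\begin{equation}\label{eq:conn}
  a_{j,i}\cdot a_{j+1,j}=a_{j+1,i}=a_{i+1,i}\cdot Ha_{j,i}.
\end{equation}
An algebra morphism $h\colon A\to B$ extends to a natural transformation
$h_i\colon A_i\to B_i$ with $h_{i+1}=Hh_i$, consisting of algebra morphisms. The
chain of the algebra $1$ is the \emph{terminal-coalgebra chain} $V_i=H^i1$. We
write $p_i\colon A_i\to V_i$ for the extension of $A\to1$.
\end{notation}

The next lemma is the usual argument that corecursive algebras are closed under
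$H$ and under limits~\cite{cuv,ahm}.

\begin{lemma}\label{lem:conn}
Every $a_{j,i}$ is a solution equivalence. In particular, every $V_i$ is
corecursive.
\end{lemma}
\begin{proof}
The algebra morphism $a\colon(HA,Ha)\to(A,a)$ is a solution equivalence: the
inverse of $s'\mapsto a\cdot s'$ is $s\mapsto Hs\cdot e$. Applied to $A_j$, this
gives the successor step of an induction on $j$. Let $j$ be a limit ordinal.
By~\eqref{eq:conn}, $s\colon X\to A_j$ solves $e$ iff all $a_{j,i}\cdot s$ with
$i<j$ do. Hence $\Sol(e,A_j)$ is the limit of the sets $\Sol(e,A_i)$, $i<j$, and
these are connected by bijections.
\end{proof}

\section{Corecursiveness and the Terminal-Coalgebra Chain}

\begin{definition}
Two morphisms with a common codomain are \emph{equivalent} if each factorizes
through the other. The equivalence classes are called \emph{weak
subobjects}~\cite{grandis}. A category is \emph{weakly well-powered} if every
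object has only a set of weak subobjects.
\end{definition}

\begin{assumption}\label{ass:wwp}
In this section the arrow category $\C^\to$ is weakly well-powered.
\end{assumption}

\begin{proposition}\label{prop:cats}
The assumption holds for sets, many-sorted sets, $G$-sets for a group $G$,
nominal sets, and the category $\Vect$ of vector spaces over a field $K$. It
also holds for $\Set^{\mathrm{op}}$ and $\Vect^{\mathrm{op}}$.
\end{proposition}
\begin{proof}
Fix an object $u\colon B\to B'$ of the arrow category.

(a)~In the first four categories every object is a disjoint union of copies of
objects from a fixed set $\mathcal G$, the singletons or the orbits. Let
$p\colon S\to Y$ be an object over $u$. Write $Y=\coprod_kY_k$ and
$p^{-1}(Y_k)=\coprod_lS_{kl}$ with $Y_k,S_{kl}\in\mathcal G$. The \emph{type} of
$k$ consists of the morphism $Y_k\to B'$ and the set of all the spans
$Y_k\leftarrow S_{kl}\to B$. There is only a set of possible types. If $p$ and
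$p'$ realize the same types, we obtain a morphism $p\to p'$ over $u$ by sending
each summand identically to a summand with the same data. By symmetry, $p$ and
$p'$ are equivalent.

(b)~Every object of $\Vect^\to$ is a direct sum of copies of $K\to0$, $0\to K$
and $\mathrm{id}_K$. A morphism $p\to u$ is determined up to equivalence by the
set of its restrictions to the summands.

(c)~For the duals it suffices to show that every $(f,f')\colon u\to p$
factorizes through a retract of $p\colon S\to Y$ whose size is bounded in terms
of $u$. In $\Vect^\to$ take the summands needed to contain the image. In
$\Set^\to$ we may assume $Y\ne\emptyset$. Pick $y_0\in Y$, with $y_0\in p[S]$ if
$S\neq\emptyset$, and put $Y_0=f'[B']\cup\{y_0\}$. Let $S_0$ consist of $f[B]$
and one chosen preimage of each element of $Y_0\cap p[S]$. Let
$r'\colon Y\to Y_0$ be the retraction sending $Y\setminus Y_0$ to $y_0$. Let
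$r\colon S\to S_0$ be the retraction sending $x\notin S_0$ to the chosen
preimage of $r'(p(x))$. Then $(r,r')$ retracts $p$ onto $S_0\to Y_0$.
\end{proof}

For an algebra morphism $h\colon A\to B$ we view the $h_i$ as a chain in
$\C^\to$.

\begin{lemma}\label{lem:diag}
Let $h$ be a solution equivalence and $j\ge i$. If there is a morphism
$h_j\to h_{j+1}$ over $h_i$, then there is $d\colon B_j\to A_i$ with
\[
  d\cdot h_j=a_{j,i}\qquad\text{and}\qquad h_i\cdot d=b_{j,i}.
\]
\end{lemma}
\begin{proof}
The given morphism consists of coalgebra structures $f\colon A_j\to HA_j$ and
$g\colon B_j\to HB_j$ for which $h_j$ is a coalgebra morphism, and
\[
  a_{j+1,i}\cdot f=a_{j,i},\qquad b_{j+1,i}\cdot g=b_{j,i}.
\]
By~\eqref{eq:conn}, these equations say that $a_{j,i}$ solves $f$ in $A_i$ and
that $b_{j,i}$ solves $g$ in $B_i$. By Lemma~\ref{lem:conn}, $h_i$ is a solution
equivalence. So $g$ has a solution $d$ in $A_i$ with $h_i\cdot d=b_{j,i}$. Now
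$d\cdot h_j$ and $a_{j,i}$ both solve $f$ in $A_i$, and
\[
  h_i\cdot d\cdot h_j=b_{j,i}\cdot h_j=h_i\cdot a_{j,i}.
\]
Hence they are equal.
\end{proof}

\begin{theorem}\label{thm:chain}
An algebra morphism $h\colon A\to B$ is a solution equivalence iff
$h_k\colon A_k\to B_k$ is invertible for some ordinal $k$.
\end{theorem}
\begin{proof}
Sufficiency follows from Lemma~\ref{lem:conn} and
$h\cdot a_{k,0}=b_{k,0}\cdot h_k$.

Let $h$ be a solution equivalence and $i$ an ordinal. By
Assumption~\ref{ass:wwp} there are $j'>j>i$ such that the connecting morphisms
$h_j\to h_i$ and $h_{j'}\to h_i$ are equivalent. This yields a morphism
$h_j\to h_{j'}\to h_{j+1}$ over $h_i$, so Lemma~\ref{lem:diag} applies.
Repeating this, we obtain ordinals $i(0)<i(1)<\cdots$ and morphisms
$d_n\colon B_{i(n+1)}\to A_{i(n)}$ with
\[
  d_n\cdot h_{i(n+1)}=a_{i(n+1),i(n)},\qquad
  h_{i(n)}\cdot d_n=b_{i(n+1),i(n)}.
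\]
Put $k=\sup_n i(n)$ and consider the chain
\[
  B_{i(0)}\xleftarrow{\,h_{i(0)}\,}A_{i(0)}\xleftarrow{\,d_0\,}B_{i(1)}
  \xleftarrow{\,h_{i(1)}\,}A_{i(1)}\xleftarrow{\,d_1\,}\cdots.
\]
Its cofinal subchains $(A_{i(n)})$ and $(B_{i(n)})$ have the limits $A_k$ and
$B_k$. The comparison morphism between them is therefore invertible, and it is
$h_k$.
\end{proof}

\begin{corollary}\label{cor:chain}
\begin{enumerate}[(1)]
\item An algebra $A$ is corecursive iff $p_i\colon H^iA\to H^i1$ is invertible
for some $i$.
\item For every endofunctor of $\Set$ or $\Vect$, a coalgebra $X$ is recursive
iff the morphism $H^i0\to H^iX$ between the dually defined chains is invertible
for some $i$.
\end{enumerate}
\end{corollary}

\begin{rem}
\begin{enumerate}[(1)]
\item If $A$ is a terminal coalgebra with its structure inverted, the chain
$(A_i)$ is constant up to isomorphism. So the terminal-coalgebra chain converges
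whenever a terminal coalgebra exists. This was proved for sets in~\cite{ak} and
for many-sorted sets in~\cite{at11}, and the dual for sets in~\cite{takr}.
Conversely, when $(A_i)$ and $(V_i)$ both converge, as they do for accessible
set functors~\cite{at12}, Corollary~\ref{cor:chain}(1) follows
from~\cite[Corollary~2.12]{smk}. What is new is that the chains merge even when
neither converges.
\item Completeness of $\C$ alone is not enough. Take the ordinals in reverse
order with a new least element $\infty$, and put $Hi=i+1$ and $H\infty=\infty$.
The algebra $\infty$ is corecursive, but $V_i=i$.
\end{enumerate}
\end{rem}

For sets, the depth to which a corecursive algebra can see is bounded
independently of $H$. Write $e_j\colon X\to V_j$ for the solution of $e$ in
$V_j$.

\begin{corollary}\label{cor:depth}
Let $A$ be a corecursive algebra for a set functor. There are an ordinal $j$ of
cardinality at most $2^{|A|}$ and a map $d\colon V_j\to A$ such that
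$e^\dagger=d\cdot e_j$ for all coalgebras $e$.
\end{corollary}
\begin{proof}
For $v\in V_j$ put $D_v=a_{j,0}[p_j^{-1}(v)]$. Let $\mathcal D_j$ be the set of
all subsets of the sets $D_v$, $v\in V_j$. The $\mathcal D_j$ form a decreasing
chain of subsets of the power set of $A$. So $\mathcal D_j=\mathcal D_{j+1}$ for
some $j$ with $|j|\le2^{|A|}$. Choose $g\colon V_j\to V_{j+1}$ with
$D_v\subseteq D_{g(v)}$, and map each $p_j^{-1}(v)$ to $p_{j+1}^{-1}(g(v))$ over
$A$. This is a morphism $p_j\to p_{j+1}$ over $p_0$, so Lemma~\ref{lem:diag}
gives $d$ with $d\cdot p_j=a_{j,0}$. If $s$ solves $e$ in $A_j$, then
$e^\dagger=a_{j,0}\cdot s=d\cdot p_j\cdot s=d\cdot e_j$.
\end{proof}

\begin{example}
No corecursive algebra for the power-set functor distinguishes, in all graphs,
the well-founded vertices from the others. Given $j$, take the ordinals $\le j$
with edges $k\to l$ for $l<k$. Add a vertex $u$ with edges to itself and to all
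$l<j$. By induction on $i\le j$, the map $e_i$ is constant on
$\{k\mid i\le k\le j\}\cup\{u\}$. So $e_j$ merges the well-founded vertex $j$
with $u$.
\end{example}

\section{Corecursiveness vs.\ Coinduction}

\begin{assumption}
In this section $H$ is any set functor and $a\colon HA\to A$ is any algebra. The
diagonal of $A\times A$ is denoted by $\Delta$.
\end{assumption}

\begin{definition}
For a relation $R\subseteq A\times A$ with projections $\pi_1,\pi_2\colon R\to A$
put
\[
  \Phi(R)=\{(a\cdot H\pi_1(t),\,a\cdot H\pi_2(t))\mid t\in HR\}.
\]
The algebra is \emph{coinductive} if $R\subseteq\Phi(R)$ implies
$R\subseteq\Delta$.
\end{definition}

The operator $\Phi$ is monotone. Its greatest fixed point is the eventual value
of the decreasing chain given by $R_0=A\times A$, $R_{i+1}=\Phi(R_i)$ and
intersections at limit ordinals. So $A$ is coinductive iff $R_r\subseteq\Delta$
for some $r$. We call the least such $r$ the \emph{rank} of $A$. The chain
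decreases strictly up to $r$, whence $|r|\le|A\times A|$.

The following lemma is the standard bisimulation argument.

\begin{lemma}\label{lem:unique}
If $A$ is coinductive, every coalgebra has at most one solution. Otherwise some
coalgebra carried by a subset of $A\times A$ has two solutions.
\end{lemma}
\begin{proof}
Let $s,s'$ solve $e$, and let $q\colon X\to R$ be the corestriction of
$\langle s,s'\rangle$ to its image. The elements $Hq(e(x))$ witness
$R\subseteq\Phi(R)$. Conversely, if $R\subseteq\Phi(R)$, a choice of witnesses
is a coalgebra $R\to HR$ solved by both projections.
\end{proof}

The condition for existence excludes functions that measure closeness to a
missing point.

\begin{definition}
A \emph{weight} is a function from $A$ to the ordinals. For a nonempty set $M$
of weights and a map $s\colon M\to A$ put
\[
  \|s\|=\min_{\mu\in M}\mu(s(\mu)).
\]
We say that $M$ \emph{supports} a weight $\rho$ if there is $t\in HM$ with
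\begin{equation}\label{eq:support}
  \rho(a\cdot Hs(t))>\|s\|\qquad\text{for all } s\colon M\to A.
\end{equation}
An \emph{obstruction} is a nonempty set of weights that supports each of its
members.
\end{definition}

If $M$ supports $\rho$, so does every larger set of weights. Hence a given set
of weights contains no obstruction iff transfinitely repeated deletion of the
unsupported weights exhausts it. Weights play a role similar to that of progress
measures for $\omega$-automata~\cite{klarlund}.

\begin{examples}
\begin{enumerate}[(1)]
\item For $H=\mathrm{Id}$, the successor algebra on $\N$ is coinductive of rank
$\omega$. The single weight $\rho(n)=n$ forms an obstruction.
\item For $HX=2\times X$, the algebra $[0,1]$ with $a(k,b)=(k+b)/2$ is
coinductive of rank $\omega$, and it is corecursive by Banach's theorem.
Antifoundedness is the analogous principle for equivalence relations $E$, with
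$\Phi(E)$ replaced by the equivalence it generates. It fails here, since
$\Phi(A\times A)$ generates $A\times A$.
\item The subalgebra of rationals in (2) has an obstruction. For irrational
$z\in[0,1]$ let $\rho_z(b)$ be the largest $n$ such that $b$ lies in the closed
dyadic interval of length $2^{-n}$ containing $z$. If $z=(k+z')/2$, then
$\rho_z(a(k,b))=\rho_{z'}(b)+1$. So the set of all $\rho_z$ supports its
members.
\end{enumerate}
\end{examples}

The link between solutions and obstructions is a transfinite form of the
consistency method from constraint solving~\cite{mackworth}.

\begin{construction}
For a coalgebra $e\colon X\to HX$ and $x\in X$ define the \emph{approximations}
$P_i(x)\subseteq A$ by $P_0(x)=A$,
\[
  P_{i+1}(x)=\Bigl\{a\cdot Hs\cdot e(x)\Bigm| s\in\prod_{y\in X}P_i(y)\Bigr\},
\]
and intersections at limit ordinals. By induction, the $P_i(x)$ decrease with
$i$, and every solution of $e$ lies in every product $\prod_yP_i(y)$.
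\end{construction}

\begin{lemma}\label{lem:gap}
\begin{enumerate}[(1)]
\item If, for some $i$, all $P_i(x)$ are singletons, then $e$ has a unique
solution.
\item If $A$ is coinductive of rank $r$, each $P_r(x)$ has at most one element.
Hence $e$ has a solution iff all $P_r(x)$ are nonempty.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~Let $P_i(x)=\{s(x)\}$. Then $a\cdot Hs\cdot e(x)\in P_{i+1}(x)\subseteq
P_i(x)$. So $s$ is a solution, and there is no other.

(2)~We prove $P_i(x)\times P_i(x)\subseteq R_i$ for all $x$ by induction on $i$.
Only the successor step needs an argument. For $s,s'\in\prod_yP_i(y)$ the map
$\langle s,s'\rangle$ corestricts to $q\colon X\to R_i$. The element $Hq(e(x))$
shows that $(a\cdot Hs\cdot e(x),\,a\cdot Hs'\cdot e(x))$ lies in $\Phi(R_i)$.
\end{proof}

\begin{lemma}\label{lem:obs}
\begin{enumerate}[(1)]
\item Every obstruction carries a coalgebra without a solution.
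\item If $P_r(x_0)=\emptyset$ for some coalgebra $e$ and some $x_0$, there is an
obstruction whose weights have all values $\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~Define $e\colon M\to HM$ by choosing for each $\rho$ an element $t$ as
in~\eqref{eq:support}. A solution $s$ would satisfy $\rho(s(\rho))>\|s\|$ for
all $\rho\in M$. This is impossible, since the minimum $\|s\|$ is attained.

(2)~The product $\prod_yP_r(y)$ is empty, so all $P_{r+1}(x)$ are empty. As
intersections are taken at limit ordinals, we can define
\[
  \rho_x(b)=\max\{i\mid b\in P_i(x)\}\le r.
\]
Put $M=\{\rho_x\mid x\in X\}$, and let $\pi\colon X\to M$ send $x$ to $\rho_x$.
Given $s\colon M\to A$, we have $\rho_y(s(\rho_y))\ge\|s\|$ for all $y$. That is,
$s\cdot\pi\in\prod_yP_{\|s\|}(y)$. Consequently
\[
  a\cdot Hs\bigl(H\pi(e(x))\bigr)\in P_{\|s\|+1}(x).
\]
Thus $t=H\pi(e(x))$ shows that $M$ supports $\rho_x$.
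\end{proof}

\begin{definition}
The operator sending a subset $m\colon C\hookrightarrow A$ to the image of
$a\cdot Hm$ is monotone. Its greatest fixed point $C$ is the \emph{core} of $A$.
It is the largest subalgebra whose structure $c\colon HC\to C$ is surjective.
\end{definition}

For injective $a$ this is Levy's co-founded part~\cite{levy}.

\begin{theorem}[General Corecursion Theorem]\label{thm:main}
For every set functor $H$ and every algebra $A$, the following are equivalent:
\begin{enumerate}[(1)]
\item $A$ is corecursive;
\item $A$ is coinductive and has no obstruction;
\item $A$ is coinductive, of rank $r$ say, and has no obstruction with all
values $\le r$;
\item there is an ordinal $r$ such that, in every coalgebra, all $P_r(x)$ are
singletons;
\item every coalgebra with at most $\max(2^{|A|},\aleph_0)$ elements has a
unique solution;
\item $A$ is coinductive, and there is an algebra morphism $V_i\to A$ for some
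$i$;
\item the core of $A$ is a cia.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) follows from Lemmas~\ref{lem:unique} and~\ref{lem:obs}(1).
The implications (2)$\Rightarrow$(3) and (1)$\Rightarrow$(5) are trivial.

(5)$\Rightarrow$(3). By Lemma~\ref{lem:unique}, $A$ is coinductive. Since
$|r|\le|A\times A|$, the number of weights with values $\le r$ is finite for
finite $A$, and at most $2^{|A|}$ for infinite $A$. Apply
Lemma~\ref{lem:obs}(1).

(3)$\Rightarrow$(4). Each $P_r(x)$ has at most one element by
Lemma~\ref{lem:gap}(2), and at least one by Lemma~\ref{lem:obs}(2).

(4)$\Rightarrow$(1) is Lemma~\ref{lem:gap}(1).

(1)$\Leftrightarrow$(6). If $A$ is corecursive, it is coinductive, and
Corollary~\ref{cor:chain} provides the morphism $a_{i,0}\cdot p_i^{-1}$.
Conversely, solutions in $V_i$ are mapped to solutions in $A$, and these are
unique by Lemma~\ref{lem:unique}.

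(1)$\Leftrightarrow$(7). Let $s$ be a solution in $A$, and let $m$ be the
inclusion of its image. Since $s=a\cdot Hs\cdot e$, that image is contained in
the image of $a\cdot Hm$, and hence in the core $C$. So $C\hookrightarrow A$ is
a solution equivalence. As cias are corecursive, it remains to prove that $C$ is
a cia if it is corecursive.

Choose $k\colon C\to HC$ with $c\cdot k=\mathrm{id}$. Given
$e\colon X\to HX+C$, define a coalgebra $f$ on $X+C$ by
\[
  f\cdot\mathsf{inl}=[H\mathsf{inl},\,H\mathsf{inr}\cdot k]\cdot e,\qquad
  f\cdot\mathsf{inr}=H\mathsf{inr}\cdot k.
\]
A map $[s,z]\colon X+C\to C$ solves $f$ iff $z$ solves $k$ and
$s=[c\cdot Hs,z]\cdot e$. The unique solution of $k$ is the identity. So the
solutions of $f$ correspond bijectively to the maps $s$ with
$s=[c\cdot Hs,\mathrm{id}]\cdot e$, and there is exactly one of these.
\end{proof}

Applying the theorem to $H(-)+A$, we obtain a description of all cias.

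\begin{corollary}
An algebra $A$ is a cia iff both of the following hold:
\begin{enumerate}[(1)]
\item $R\subseteq\Phi(R)\cup\Delta$ implies $R\subseteq\Delta$;
\item there is no nonempty set $M$ of weights such that each $\rho\in M$ is
supported by $M$ or has a value exceeding $\|s\|$ for all $s\colon M\to A$.
\end{enumerate}
\end{corollary}

\begin{rem}
By Lemma~\ref{lem:gap}(2), coinduction alone suffices whenever the sets $P_r(x)$
cannot be empty. This is the case for nonempty algebras of finite rank, in
particular for nonempty finite ones. It is also the case for nonempty compact
Hausdorff algebras of a signature with continuous operations, where all
$P_i(x)$ are compact and nonempty.
\end{rem}

\begin{example}\label{ex:sharp}
The bound in Theorem~\ref{thm:main}(5) is optimal for countably infinite
algebras. Let $B=2^\omega$, $HX=B\times X^B$ and $A=2^*$. Write $z\rs n$ for the
prefix of $z$ of length $n$, and $\lcp$ for the length of the longest common
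prefix. Put
\[
  a\bigl(z,(w_y)_{y\in B}\bigr)=z\rs\bigl(1+\min_y\lcp(w_y,y)\bigr).
\]
A coalgebra gives each state $x$ a label $z_x\in B$ and successors $xy$ for
$y\in B$. Its solutions are the maps $x\mapsto z_x\rs m(x)$, where
$m\colon X\to\N$ satisfies
\[
  m(x)=1+\min\bigl(\delta(x),\,\min_ym(xy)\bigr)
  \qquad\text{for}\quad\delta(x)=\min_y\lcp(z_{xy},y).
\]
Over $\N\cup\{\infty\}$ this system has exactly one solution, because it
determines $\min(m,n+1)$ from $\min(m,n)$. If $|X|<2^{\aleph_0}$, some $y$ is
not a label. Then $\delta$ and $m$ are finite, and the coalgebra has a unique
solution. For $X=B$ with $z_x=x$ and $xy=y$ we get $m=\infty$, so this coalgebra
has no solution.
\end{example}

\section{Countable Algebras}

Obstructions are sets of functions on $A$. For countable algebras we now replace
both conditions of Theorem~\ref{thm:main}(2) by the well-foundedness of one tree
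of finite objects.

\begin{assumption}
In this section $HX=\coprod_n\Sigma_n\times X^n$ for a countable finitary
signature $\Sigma$. Except in Proposition~\ref{prop:sigma1}, the algebra $A$ is
countable.
\end{assumption}

The criterion below also covers every finitary set functor $G$ that is countable
on finite sets. Such a functor is a quotient $\varepsilon\colon H\to G$ with
$\Sigma_n=Gn$ (see~\cite{am}), and every $G$-coalgebra lifts along
$\varepsilon$. So $(A,a)$ is corecursive iff $(A,a\cdot\varepsilon_A)$ is.

\begin{notation}
The terminal coalgebra $T$ consists of all finite and infinite $\Sigma$-trees.
The subtree of $t$ at a node $v$ is denoted by $t_v$. A \emph{run} on $t$ is a
labeling $u$ of its nodes in $A$ such that
\[
  u(v)=\sigma^A(u(v_1),\dots,u(v_n))
\]
whenever $v$ has symbol $\sigma$ and children $v_1,\dots,v_n$. A \emph{partial
run of depth $k$} labels the nodes of depth $\le k$ and satisfies this equation
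at depths $<k$; the number $k$ is part of the data. Put $Q_0(t)=A$ and
\[
  Q_{i+1}(\sigma(t_1,\dots,t_n))=\sigma^A[Q_i(t_1)\times\dots\times Q_i(t_n)],
\]
with intersections at limit ordinals. These sets decrease with $i$. For
corecursive $A$, the solution of the coalgebra $T$ is denoted by
$\val\colon T\to A$.
\end{notation}

\begin{lemma}\label{lem:runs}
\begin{enumerate}[(1)]
\item $A$ is corecursive iff every tree has exactly one run.
\item Let $A$ be coinductive of rank $r$. Then $A$ is corecursive iff all
$Q_r(t)$ are nonempty, and in that case $Q_r(t)=\{\val(t)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)~The runs on $t$ are the solutions of the coalgebra of nodes of $t$. This
proves necessity. Suppose runs exist and are unique. Since runs restrict to
subtrees, their root labels form a solution of $T$. So every coalgebra has a
solution. Any solution $s$ induces a run with root label $s(x)$ on the tree
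unfolding of $x$, which gives uniqueness.

(2)~In the coalgebra of nodes of $t$, the children of a node are distinct. Hence
$P_i(v)=Q_i(t_v)$ as long as no approximation before stage $i$ is empty. If $A$
is corecursive, none is empty, and $Q_r(t)=\{\val(t)\}$ by Lemma~\ref{lem:gap}.
Conversely, if all the sets $Q_r$ are nonempty, induction gives
$P_i(v)=Q_i(t_v)$ for all $i\le r$. So $t$ has a unique run by
Lemma~\ref{lem:gap}.
\end{proof}

The idea of the next construction is to use finite approximations to a failure
of uniqueness as the ranks that certify a failure of existence.

\begin{construction}
Let $L$ be the set of finite relations $F\subseteq A\times A$ with
$F\not\subseteq\Delta$, and write
\[
  F'\prec F\quad\text{iff}\quad F\subseteq\Phi(F').
\]
Fix finite sets $K_0\subseteq K_1\subseteq\cdots$ with union $A$. A
\emph{refutation of length $n$} consists of
\begin{enumerate}[(a)]
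\item a $\Sigma$-tree cut off at depth $n$, and
\item a map $f$ from its partial runs of depth $\le n$ with labels in $K_n$ to
$L$, such that $f(u')\prec f(u)$ whenever $u'$ extends $u$ by one level.
\end{enumerate}
Refutations are finite objects. Ordered by extension, they form a countable tree
$\Refu(A)$, to which we add a root.
\end{construction}

\begin{theorem}\label{thm:wf}
A countable algebra $A$ is corecursive iff $\Refu(A)$ is well-founded.
\end{theorem}
\begin{proof}
An infinite branch of $\Refu(A)$ amounts to a tree $t$ and a map $f$ from all
partial runs on $t$ to $L$ that descends as in~(b). Since the operations are
finitary and $\Phi(\Delta)\subseteq\Delta$, we have for every relation $R$:
\begin{equation}\label{eq:fin}
  \text{if $F\in L$ and $F\subseteq\Phi(R)$, then $F'\prec F$ for some $F'\in L$
  with $F'\subseteq R$.}
\end{equation}

(a)~Suppose that $A$ is not coinductive, hence not corecursive. Take
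$R\subseteq\Phi(R)$ with $R\not\subseteq\Delta$. By~\eqref{eq:fin} there is a
sequence $F_0\succ F_1\succ\cdots$ in $L$. As $\Phi(R)\ne\emptyset$, the
signature is nonempty, so some tree exists. Sending its partial runs of depth
$k$ to $F_k$ gives an infinite branch.

(b)~Suppose that $A$ is coinductive of rank $r$. For $F\in L$ let $\ell(F)<r$ be
the largest $i$ with $F\subseteq R_i$. Then:
\begin{enumerate}[(i)]
\item $F'\prec F$ implies $\ell(F')<\ell(F)$, because
$F\subseteq\Phi(R_{\ell(F')})$;
\item if $i<\ell(F)$, then $\ell(F')\ge i$ for some $F'\prec F$,
by~\eqref{eq:fin};
\item if $i<r$, then $\ell(F)\ge i$ for some $F\in L$.
\end{enumerate}
If $(t,f)$ is an infinite branch, then $t$ has no run, for the restrictions of a
run would give a descending sequence of ordinals by~(i). So $A$ is not
corecursive.

Conversely, let $A$ fail to be corecursive. By Lemma~\ref{lem:runs} there is $t$
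with $Q_r(t)=\emptyset$. Call a partial run $u$ of depth $k$ on $t$
\emph{$i$-good} if $u(v)\in Q_i(t_v)$ for all nodes $v$ of depth $k$. If a
one-level extension of $u$ is $i$-good, then $u$ is $(i+1)$-good. Since no
partial run of depth $0$ is $r$-good, none is. So each $u$ has a largest
$\ell(u)<r$ for which it is $\ell(u)$-good, and $\ell$ decreases strictly under
extension. By recursion on the depth, using~(iii) and then~(ii), we choose a
descending map $f$ with $\ell(f(u))\ge\ell(u)$. This gives an infinite branch.
\end{proof}

For lower bounds it suffices to consider the simplest functors of~\cite{am}. Let
$HX=W\times X$ for the countable alphabet $W=2^*$. Trees are now streams
$(w_0,w_1,\dots)$, and runs are sequences with $c_j=a(w_j,c_{j+1})$.

\begin{construction}
Let $S\subseteq\bigcup_n2^n\times\N^n$ be closed under prefixes, and let
$[S]\subseteq2^\omega\times\N^\omega$ be its set of infinite branches. The
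algebra $A(S)$ consists of the pairs $(w,v)\in S$ and of \emph{counters} $[w,n]$
for $w\in W$ and $n\in\N$. For an element $c$ with first component $w'$ put
\[
  a(w,c)=\begin{cases}
    [w,0] & \text{if } w'\notin\{w0,w1\},\\
    [w,n+1] & \text{if } w'\in\{w0,w1\}\text{ and } c=[w',n],\\
    (w,v\rs|w|) & \text{if } w'\in\{w0,w1\}\text{ and } c=(w',v).
  \end{cases}
\]
\end{construction}

\begin{lemma}\label{lem:AS}
Every coalgebra has a solution in $A(S)$ iff for every $x\in2^\omega$ there is
$y$ with $(x,y)\in[S]$. The algebra is corecursive iff there is always exactly
one such $y$, and then
\[
  \val\bigl(x\rs n,\;x\rs(n+1),\;\dots\bigr)=(x\rs n,\,y\rs n).
\]
\end{lemma}
\begin{proof}
Call $j$ a \emph{break} of a stream if $w_{j+1}\notin\{w_j0,w_j1\}$. In a run,
$c_j$ has first component $w_j$. If the first break from $j$ on is at $j+n$, then
$c_j=[w_j,n]$. So a stream with infinitely many breaks has exactly one run.

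Suppose there is no break from $j$ on. Then $w_j,w_{j+1},\dots$ are consecutive
prefixes of some $x\in2^\omega$. No $c_k$ with $k\ge j$ is a counter, since its
value would have to decrease forever. Hence $c_k=(w_k,y\rs|w_k|)$ for all
$k\ge j$ and a unique $y$ with $(x,y)\in[S]$. Conversely, each such $y$ gives
exactly one run.

Every $x$ arises in this way. This proves the second claim, by
Lemma~\ref{lem:runs}, and necessity in the first. For sufficiency choose one $y$
for each $x$. The tail of a chosen run is again a chosen run, so their first
entries form a solution of the terminal coalgebra.
\end{proof}

We use standard facts of descriptive set theory~\cite{kechris}. The algebra
structures on $\N$ form a Polish space, and so does $T$, with the topology given
by finite parts of trees.

\begin{theorem}\label{thm:complexity}
The corecursive algebras on $\N$ form a $\Pi^1_1$ set. For $W\times(-)$ this set
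is $\Pi^1_1$-complete, whereas the set of algebras in which every coalgebra has
a solution is $\Pi^1_2$-hard.
\end{theorem}
\begin{proof}
The tree $\Refu(A)$ depends on $A$ in a Borel way, and the well-founded trees
form a complete $\Pi^1_1$ set. This gives the upper bound.

Enumerating its infinite carrier in a fixed order, we regard $A(S)$ as an
algebra on $\N$ that depends continuously on $S$. Given a tree $U$ on $\N$, let
$S$ consist of the pairs $(w,v)$ of equal length with $v\in0^*$ or $v=1v'$ for
some $v'\in U$. By Lemma~\ref{lem:AS}, $A(S)$ is corecursive iff $U$ is
well-founded.

Every $\Pi^1_2$ subset of $\N^\omega$ has the form
$\{z\mid\forall x\in2^\omega\ \exists y\ (x,y)\in[S_z]\}$ with $S_z$ continuous
in $z$. So the last claim also follows from Lemma~\ref{lem:AS}.
\end{proof}

The upper bound can also be deduced from Lusin's theorem that the points with a
one-element section of a Borel relation form a $\Pi^1_1$
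set~\cite[18.11]{kechris}. The comparison of ranks in Theorem~\ref{thm:wf} is
modeled on the boundedness arguments of that theory.

\begin{theorem}\label{thm:borel}
\begin{enumerate}[(1)]
\item For every countable corecursive algebra, $\val\colon T\to A$ is Borel.
\item A function $f\colon2^\omega\to\N$ is Borel iff $f=o\cdot\val\cdot g$ for a
countable corecursive algebra $A$ of $W\times(-)$, a continuous
$g\colon2^\omega\to W^\omega$, and a map $o\colon A\to\N$.
\item A function $f\colon\N\to\N$ is hyperarithmetic iff $f=o\cdot e^\dagger$
for a computable coalgebra $e\colon\N\to W\times\N$, a computable corecursive
algebra $A$, and a computable $o\colon A\to\N$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)~For every countable $i$ and every $b\in A$, the set $\{t\mid b\in Q_i(t)\}$
is Borel. Indeed, a successor step uses countable unions, finite intersections
and continuous preimages, and a limit step uses a countable intersection. The
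rank of $A$ is countable, so Lemma~\ref{lem:runs}(2) applies.

(2)~Sufficiency follows from~(1). Let $f$ be Borel. Every Borel set is a
continuous bijective image of a closed subset of
$\N^\omega$~\cite[13.7]{kechris}. Choose such bijections
$g_n\colon Z_n\to f^{-1}(n)$. The set
\[
  \{(g_n(z),\,nz)\mid n\in\N,\ z\in Z_n\},
\]
where $nz$ is $z$ with $n$ prepended, is closed. So it equals $[S]$ for some
$S$. It contains exactly one pair $(x,y)$ for each $x$, and $y(0)=f(x)$. By
Lemma~\ref{lem:AS}, $A(S)$ is corecursive, and for $g(x)=(x\rs1,x\rs2,\dots)$
the value $\val(g(x))$ has second component $f(x)$.

(3)~The function $e^\dagger$ is the only one satisfying a $\Pi^0_1$ condition.
So it is $\Delta^1_1$, and hence hyperarithmetic by Kleene's theorem.

Conversely, every hyperarithmetic $f$ is computable from a set $Z$ that is the
only member of a $\Pi^0_2$ class~\cite[Chapter~II]{sacks}. Let $y(n)$ code $f(n)$
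together with the shortest prefix of $Z$ of length $\ge n$ that witnesses the
$n$-th instance of the $\Pi^0_2$ condition and computes $f(n)$ in no more steps
than its length. The finite sequences of such codes with pairwise compatible
prefixes form a computable tree $U$ whose only infinite branch is $y$. Let $S$
consist of all pairs $(w,v)$ of equal length with $v\in U$, and put
$e(n)=(0^{n+1},n+1)$. By Lemma~\ref{lem:AS}, $A(S)$ is corecursive and
$e^\dagger(n)=(0^{n+1},y\rs(n+1))$, from which $f(n)$ can be read off.
\end{proof}

We finish by showing that countability is essential in Theorem~\ref{thm:wf}.
Well-foundedness is witnessed by a rank function. Hence the well-foundedness of
a relation obtained from $A$ by any $\Sigma_1$-definable construction, such as
$\Refu(A)$, is a $\Sigma_1$ property of $A$ in the language of set theory.

\begin{proposition}\label{prop:sigma1}
No $\Sigma_1$ formula with hereditarily countable parameters defines the class
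of all corecursive algebras for $2\times(-)$.
\end{proposition}
\begin{proof}
Suppose $\varphi$ does. The statement that some algebra with injective structure
satisfies $\varphi$ is $\Sigma_1$, and the terminal coalgebra makes it true. By
L\'evy's theorem~\cite{alevy}, the hereditarily countable sets form a
$\Sigma_1$-elementary substructure of the universe. So there is a countable
corecursive algebra $A$ with injective structure. By injectivity, the first
entry of a run determines the stream. Thus $\val\colon2^\omega\to A$ is
injective, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}

An algebra for a set functor is corecursive iff it is coinductive and has no
obstruction, and this holds iff its chain merges with the terminal-coalgebra
chain. The second description is the exact dual of a description of recursive
coalgebras. The first one cannot in general be replaced by a well-foundedness
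condition, but for countable algebras of countable signatures it can.

Theorem~\ref{thm:main} uses that surjections split. We do not know what replaces
obstructions over posets or in presheaf categories, which are among the base
categories of~\cite{am}. We also do not know whether $2^{|A|}$ can be lowered to
$|A|$ in Corollary~\ref{cor:depth} for infinite $A$; Example~\ref{ex:sharp}
concerns the size of the test coalgebras and does not settle this.

By Theorem~\ref{thm:borel}, a computable coalgebra can have a noncomputable
solution in a computable corecursive algebra. For the applications to total
programming that motivated~\cite{cuv}, it would be useful to read off from
$\Refu(A)$ when all solutions are computable.

\end{document}
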